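\documentclass{svjour3}
\smartqed
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{mathptmx}
\begin{document}

\title{Minimal width and uniqueness of the Bohmian self-gravitating equilibrium of an extended body}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In gravitational accounts of wave function reduction, the border of the classical domain is set by the width at which self-gravity compensates the Bohmian quantum force. For a body of finite size this width has been estimated with trial packets or computed numerically. We treat it rigorously, for all masses and sizes, for a class of spherical bodies that includes the point particle, the homogeneous ball and the hollow sphere. We find an explicit width $\sigma_{\min}$ below which no wave packet can remain. We then prove that the differential equation of force balance has exactly one nodeless normalized solution up to translation, and that its width lies between $\sigma_{\min}$ and $2\sigma_{\min}$. The main step is that the self-consistent field map contracts the logarithms of the radii of the Bohmian shells by the factor $3/4$. For a body of fixed size, every shell shrinks with increasing mass, with an exponent between $3/4$ and $3$. The two limiting laws of Di\'osi follow with error bounds, and the critical mass of the transition is unique.
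\end{abstract}

\section{Introduction}
\label{intro}
The Schr\"odinger equation allows the centre of mass of a heavy body to spread over an arbitrarily large region, although such states are never observed. K\'arolyh\'azy, Di\'osi and Penrose proposed that the gravity of the body itself limits this spreading \cite{K,D,P}. The proposal is objective in the sense that it refers to the mass and size of the body and to no observer.

Bohmian mechanics expresses the same question in terms of forces \cite{B,H}. For $\psi=u\,e^{iS/\hbar}$ and $\rho=u^2$, the Schr\"odinger equation with potential energy $U$ becomes
\begin{equation}\label{hj}
\frac{\partial S}{\partial t}+\frac{(\nabla S)^2}{2m}+U+Q=0,\qquad
\frac{\partial\rho}{\partial t}+\nabla\cdot\Big(\rho\,\frac{\nabla S}{m}\Big)=0,\qquad
Q=-\frac{\hbar^2}{2m}\frac{\nabla^2u}{u}.
\end{equation}
The particle has velocity $\nabla S/m$ and is accelerated by the force $-\nabla(Q+U)$. A free packet spreads because of the quantum force $-\nabla Q$.

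Rahmani, Golshani and Jafari identified the classical limit with the balance of this force and self-gravity \cite{R1,R2}. By averaging over a Gaussian packet of a point particle they recovered Di\'osi's estimate $\sigma\sim\hbar^2/Gm^3$. They also derived a fourth order equation for the density at balance. Their argument does not show that other packets cannot be narrower, or that the equation selects a definite state. It also leaves out the size of the body, which cannot be neglected near the transition.

We settle these questions for the spherical bodies specified in (\ref{mix}) below. Let $\omega(r)$ be the probability that two points, drawn independently from the mass distribution of the body, are less than $r$ apart. Define $\sigma_{\min}$ by
\begin{equation}\label{smin}
\sigma_{\min}\;\omega(\beta\sigma_{\min})=3\sqrt2\,\frac{\hbar^2}{Gm^3},\qquad
\beta=(32/9)^{1/6}\approx1.235 .
\end{equation}
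We prove that no packet keeps its root mean square radius a fixed fraction below $\sigma_{\min}$ for more than an explicit time (Theorem~\ref{t1}). There is exactly one nodeless state of force balance, and a simple iteration converges to it at a universal rate (Theorem~\ref{t2}). This state depends monotonically on the mass, with sharp bounds on the exponent (Theorem~\ref{t3}). Its width $\sigma_*$ satisfies
\[
\sigma_{\min}\le\sigma_*<2\sigma_{\min}
\]
for every mass and every such body (Theorem~\ref{t4}). No trial function or numerical solution is assumed.

In the next section we first review the earlier work. We then study the average forces on an arbitrary packet, and after that the differential equation and the width of its solution.

\section{An objective classical limit for an extended body}
\label{sec:1}
Consider a rigid body with mass distribution $m\mu$, where $\mu$ is a probability measure. Let $w$ be the distribution of the difference of two independent points of $\mu$. The Schr\"odinger--Newton equation for the centre of mass is \cite{D,GG2}
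\begin{equation}\label{sn}
i\hbar\frac{\partial\psi}{\partial t}=-\frac{\hbar^2}{2m}\nabla^2\psi+U\psi,\qquad
U=-Gm^2\,K*|\psi|^2,\qquad K=w*\frac1{|x|},
\end{equation}
with $\int|\psi|^2=1$. Di\'osi estimated the width of its ground state as $\hbar^2/Gm^3$ for a point particle, and as $(\hbar^2/Gm^3)^{1/4}R^{3/4}$ for a heavy ball of radius $R$. The intermediate region has been studied numerically and with Gaussian packets \cite{J,GG1,CDW,Gr}.

For a point particle $K=1/|x|$, and the stationary equation is the Choquard equation. Lieb proved that its energy minimizer is unique \cite{L}, and Ma and Zhao extended this to all positive solutions of finite energy \cite{MZ}. Uniqueness has recently been proved for Riesz kernels of every order \cite{FLZ}. These kernels are homogeneous, so a change of scale relates solutions with different norms. A body of finite size destroys this symmetry, and the loss can matter. For the Yukawa kernel, Lv and Zhang prove that the minimizer is unique, but also that every sufficiently large norm carries at least two positive solutions \cite{LZ}. We know of no earlier uniqueness theorem that covers a ball of arbitrary mass and radius.

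Several of our tools are classical. The metric below is of Thompson's type \cite{Th}, and comparison of enclosed masses is familiar from aggregation equations \cite{KY}. Wronskian comparisons of radial ground states, and monotonicity properties of their logarithmic derivatives, come from the study of quarkonium \cite{LR,GM}. The argument by two sign changes goes back to \cite{KN}. We include the proofs that we need. The new step is the scaling inequality (\ref{key}), which combines these tools into a global contraction. For general convergence results on self-consistent iterations, with local rates, see \cite{CKL,BL}.

\paragraph{The bodies and the balance of forces.}
Let $b_a$ be the uniform probability measure on the ball $B_a$ of radius $a$ about the origin, with $b_0=\delta$. Let $\mathcal M$ be the set of mixtures of the $b_a$. These are the probability measures with a radial nonincreasing density and possibly an atom at the origin. The overlap of two balls decreases with their distance, so $\mathcal M$ is closed under convolution. Our only assumption on the body is that $w\in\mathcal M$, that is,
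\begin{equation}\label{mix}
w=\int_{[0,\infty)} b_a\,d\nu(a)
\end{equation}
for a probability measure $\nu$.

This holds for a point particle and for every spherical body whose density does not increase outwards. It also holds for a thin hollow sphere of radius $R$, for which $w$ has density $(8\pi R^2|x|)^{-1}$ on $B_{2R}$. The proofs use only (\ref{mix}). They therefore apply as well to the softened kernels $(|x|^2+\epsilon^2)^{-1/2}$ and $(1-e^{-|x|/\epsilon})/|x|$.

By Newton's theorem $K=\int K_a\,d\nu$, where $K_a(z)=(3a^2-z^2)/2a^3$ for $z<a$ and $K_a(z)=1/z$ for $z\ge a$. Moreover
\begin{equation}\label{k}
\begin{gathered}
\omega(z)=w(B_z)=\int\min\Big(1,\frac{z^3}{a^3}\Big)d\nu(a),\\
k(z):=-zK'(z)=\frac{\omega(z)}z=\int k_a(z)\,d\nu(a),\qquad k_a(z)=\min\Big(\frac{z^2}{a^3},\frac1z\Big).
\end{gathered}
\end{equation}
Thus $K$ is strictly decreasing and $0<K(z)\le1/z$. We put
\[
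g=\frac{2Gm^3}{\hbar^2},\qquad \tau=\frac{\hbar t}{2m},
\]
so that (\ref{sn}) reads $i\partial_\tau\psi=-\nabla^2\psi-g(K*|\psi|^2)\psi$.

The forces cancel when $\nabla(Q+U)=0$. Taking the divergence gives
\begin{equation}\label{bal}
\nabla^2\Big(\frac{\nabla^2u}{u}\Big)=4\pi g\;w*u^2 .
\end{equation}
For a point particle this is the equation of \cite{R1}, except that there the right side has the opposite sign. We shall see that with that sign there is no nodeless normalized solution. By an \emph{equilibrium} we mean a positive function $u\in C^2(\mathbb R^3)$ with $\int u^2=1$ that satisfies (\ref{bal}) in the sense of distributions. We do not assume symmetry or finite energy.

\paragraph{The average forces on an arbitrary packet.}
Let $\psi$ solve (\ref{sn}) with initial value in $H^1$ and of finite variance. Let $\sigma^2=\langle|x-\langle x\rangle|^2\rangle$, and put
\[
P=\int\bar\psi\,(-i\nabla\psi),\qquad T=\|\nabla\psi\|_2^2-|P|^2 .
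\]
For a positive wave function, $\langle Q\rangle=\hbar^2T/2m$. Let $Z$ be the distance between two independent points with density $|\psi|^2$, so that $\langle Z^2\rangle=2\sigma^2$.

Since $K$ and $k$ are bounded by $1/z$, the standard theory of the Hartree equation applies \cite[Chs.~4 and 6]{C}. The solution is global, the centroid moves with constant velocity $2P$, and the virial identity holds:
\begin{equation}\label{vir}
\frac{d^2\sigma^2}{d\tau^2}=8T-2g\,\langle k(Z)\rangle .
\end{equation}

We bound the gravitational term by passing to the relative coordinate. The normalized function $\Psi(X,y)=\psi(X+y/2)\psi(X-y/2)$ satisfies $\|\nabla_y\Psi\|_2^2=T/2$. Apply the Coulomb inequality $\int|f|^2/|y|\le\|f\|_2\|\nabla f\|_2$ at fixed $X$, and then the Schwarz inequality. This gives $\langle1/Z\rangle\le\sqrt{T/2}$, and hence
\[
\langle k_a(Z)\rangle\le\min\big(2\sigma^2/a^3,\sqrt{T/2}\,\big).
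\]
Divide by $4T$ and use Heisenberg's inequality $T\ge9/4\sigma^2$. Since $\beta^3=4\sqrt2/3$, we obtain
\begin{equation}\label{gam}
\frac{g\langle k(Z)\rangle}{4T}\le\frac g4\int\min\Big(\frac{8\sigma^4}{9a^3},\frac{\sqrt2\,\sigma}{3}\Big)d\nu(a)
=\frac{g\,\sigma\,\omega(\beta\sigma)}{6\sqrt2}=:\Gamma(\sigma).
\end{equation}
The function $\Gamma$ increases continuously and strictly from $0$ to $\infty$. Equation (\ref{smin}) is $\Gamma(\sigma_{\min})=1$, so it has a unique solution.

For $\sigma\le\sigma_{\min}$ we have $\Gamma(\sigma)\le\sigma/\sigma_{\min}$. If $\sigma\le(1-\varepsilon)\sigma_{\min}$ on a $\tau$-interval of length $L$, then (\ref{vir}) gives $d^2\sigma^2/d\tau^2\ge18\varepsilon/\sigma_{\min}^2$ there. The second difference of $\sigma^2$ at the ends and the midpoint is then at least $9\varepsilon L^2/2\sigma_{\min}^2$. It is also at most $2\sigma_{\min}^2$. Hence $L\le2\sigma_{\min}^2/3\sqrt\varepsilon$, and we have proved the following.

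\begin{theorem}\label{t1}
Assume (\ref{mix}) and let $0<\varepsilon<1$. A normalized solution of (\ref{sn}) with finite energy cannot satisfy $\sigma(t)\le(1-\varepsilon)\sigma_{\min}$ on a time interval longer than
\[
\frac{4m\sigma_{\min}^2}{3\hbar\sqrt\varepsilon}.
\]
In particular every stationary state, with or without nodes or symmetry, has $\sigma\ge\sigma_{\min}$.
\end{theorem}

The criterion (\ref{smin}) contains neither the time nor the shape of the packet. We now turn to the local balance of forces.

\paragraph{Every equilibrium is a spherical ground state.}
Let $u$ be an equilibrium and put $W=K*u^2$. Then $W\in L^2+L^\infty$ and $\nabla^2W=-4\pi w*u^2$. Equation (\ref{bal}) says that
\[
h=\frac{\nabla^2u}{u}+gW
\]
is harmonic. We first show that $h$ is constant.

For every real $\phi\in C_c^\infty$,
\begin{equation}\label{gs}
\int\Big(|\nabla\phi|^2+\frac{\nabla^2u}{u}\phi^2\Big)=\int u^2\Big|\nabla\frac\phi u\Big|^2\ge0 .
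\end{equation}
Take $\phi=L^{-3/2}\phi_0((x-x_0)/L)$, where $\phi_0$ is radial, normalized and supported in $B_1$. The mean value property gives $\int h\phi^2=h(x_0)$. Also $\int|\nabla\phi|^2=C/L^2$, and $c/L\le\int W\phi^2\le C'/L$ for large $L$, because $W$ is the Newtonian potential of a unit mass. Therefore
\[
h(x_0)\ge gc/L-C/L^2>0
\]
for large $L$. By Liouville's theorem $h$ is a positive constant, which we call $-E$. Thus
\begin{equation}\label{stat}
-\nabla^2u-gWu=Eu,\qquad E<0 .
\end{equation}

If the sign in (\ref{bal}) is reversed, the harmonic function is $\nabla^2u/u-gW$. The same test with $L\to\infty$ shows that it is nonnegative. Then $\nabla^2u\ge0$, which is impossible for a positive function in $L^2$, by the mean value inequality.

We return to (\ref{stat}). A Schr\"odinger operator with a real potential in $L^2+L^\infty$ is essentially self-adjoint on $C_c^\infty(\mathbb R^3)$, and its closure has domain $H^2$ \cite[Thm.~X.15]{RS}. Hence $u\in H^2$. It follows that $u$ and $W$ are bounded, continuous and vanish at infinity, and that $W\in L^6$.

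Symmetry follows by moving planes, as in \cite{MZ}. Fix a unit vector $n$ and let $\Sigma_\xi=\{x\cdot n>\xi\}$. Let $x^\xi$ be the reflection of $x$ in the boundary plane, and put $u_\xi(x)=u(x^\xi)$ and $W_\xi(x)=W(x^\xi)$. In $\Sigma_\xi$,
\begin{equation}\label{mp}
\begin{gathered}
(-\nabla^2-E)(u-u_\xi)=gW(u-u_\xi)+g(W-W_\xi)u_\xi,\\
(W-W_\xi)(x)=\int_{\Sigma_\xi}\big[K(x-y)-K(x^\xi-y)\big](u^2-u_\xi^2)(y)\,dy .
\end{gathered}
\end{equation}
The square bracket lies between $0$ and $1/|x-y|$. Put $v=(u-u_\xi)_+1_{\Sigma_\xi}$ and $A_\xi=\{v>0\}$. Test the first equation with $v$, and use $u^2-u_\xi^2\le2uv$ in $\Sigma_\xi$. The H\"older, Hardy--Littlewood--Sobolev and Sobolev inequalities give
\begin{align*}
\|\nabla v\|_2^2+|E|\|v\|_2^2&\le g\int Wv^2+2g\iint\frac{(uv)(x)\,(uv)(y)}{|x-y|}\\
&\le C\big(\|W\|_{L^6(A_\xi)}+\|u\|^2_{L^{12/5}(A_\xi)}\big)\|v\|_{H^1}^2 .
\end{align*}
So $v=0$ whenever the two norms on $A_\xi$ are small enough. This is the case for large $\xi$.

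Let $\xi_0$ be the least number such that $u\le u_\xi$ in $\Sigma_\xi$ for all $\xi\ge\xi_0$. It is finite, since $u$ is positive and vanishes at infinity. By (\ref{mp}) and the strong maximum principle, either $u\equiv u_{\xi_0}$ or $u<u_{\xi_0}$ throughout $\Sigma_{\xi_0}$. In the second case $1_{A_\xi}\to0$ almost everywhere as $\xi\uparrow\xi_0$. Dominated convergence then gives $v=0$ for $\xi$ slightly below $\xi_0$, a contradiction.

Thus in every direction $u$ has a plane of symmetry and is nonincreasing away from it. This plane is the only one in its direction that bisects the probability. Three perpendicular planes of symmetry meet in a point about which $u$ is even, and every plane through that point bisects the probability. So all the planes of symmetry contain it. After a translation, $u$ is therefore radial and nonincreasing.

\paragraph{The self-consistent field map.}
For $\alpha\in\mathcal M$ write $M_\alpha(r)=\alpha(B_r)$. Let $\mathcal P$ consist of the members of $\mathcal M$ with bounded density. A density $\rho\in\mathcal P$ produces the potential $V_\rho=-gK*\rho$, with inward force
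\begin{equation}\label{F}
F_\rho(r)=V_\rho'(r)=\frac{g\,M_{w*\rho}(r)}{r^2}>0 .
\end{equation}
Since $w*\rho\in\mathcal P$, the force $F=F_\rho$ has two properties:
\begin{equation}\label{two}
r^2F(r)\ \text{is nondecreasing},\qquad F(r)/r\ \text{is nonincreasing}.
\end{equation}
Equivalently,
\begin{equation}\label{two2}
\lambda F(r)\le\lambda^3F(\lambda r)\le\lambda^4F(r)\qquad(\lambda\ge1).
\end{equation}

The potential $V_\rho$ is bounded and Lipschitz, and behaves like $-g/r$ at infinity. Hence $-\nabla^2+V_\rho$ has a simple lowest eigenvalue $E<0$. Its normalized positive eigenfunction $u$ is radial, of class $C^2$, and decays exponentially.

This eigenfunction is decreasing. Indeed $(r^2u')'=r^2(V_\rho-E)u$, and $V_\rho$ is strictly increasing. If $u'(r_0)\ge0$ for some $r_0>0$, then $V_\rho>E$ beyond $r_0$. The function $u$ would increase there, which is impossible.

We may therefore define $\Phi:\mathcal P\to\mathcal P$ by $\Phi\rho=u^2$. A positive eigenfunction is necessarily the ground state. So the preceding paragraphs show that \emph{the equilibrium densities are exactly the translates of the fixed points of $\Phi$}.

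We write $\alpha\preceq\alpha'$ if $M_\alpha\le M_{\alpha'}$, so that $\alpha'$ is the more concentrated measure. In that case $\int f\,d\alpha\le\int f\,d\alpha'$ for every radial nonincreasing $f\ge0$. Taking $f=\alpha''*1_{B_r}$ shows that convolution with any $\alpha''\in\mathcal M$ preserves the order. We define the compression $\alpha^\lambda$ by $M_{\alpha^\lambda}(r)=M_\alpha(\lambda r)$.

To compare ground states, let $u_1,u_2\in H^1$ be positive radial functions, of class $C^2$ for $r>0$ and Lipschitz near the origin. Put
\begin{equation}\label{J}
J=r^2(u_1'u_2-u_1u_2'),\qquad f=\frac{\nabla^2u_1}{u_1}-\frac{\nabla^2u_2}{u_2}.
\end{equation}
Then $J'=r^2u_1u_2f$ and $J(0+)=0$, and $J$ is integrable on $(0,\infty)$. This has two consequences.

(i) \emph{If $f$ is nondecreasing, then $u_1/u_2$ is nonincreasing.} Suppose that $J(r_0)>0$. Then $f$ is positive somewhere in $(0,r_0)$, and so everywhere beyond $r_0$. This gives $J\ge J(r_0)$ on $[r_0,\infty)$, contrary to integrability.

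(ii) \emph{If $J(r_0)=0$ with $r_0>0$, then $f$ cannot be strictly of one sign on $(0,r_0]$, nor on $[r_0,\infty)$.} The first would contradict $J(0+)=0$, and the second would contradict integrability.

For the ground states of potentials $V_1$ and $V_2$, the function $f$ is $V_1-V_2$ plus a constant. If $V_1'\ge V_2'$, then by (i) the normalized densities cross at most once, and $u_2^2\preceq u_1^2$. In words, \emph{a stronger inward force gives a more concentrated ground state}. Together with (\ref{F}) this yields
\begin{equation}\label{mono}
\rho\preceq\rho'\quad\Longrightarrow\quad\Phi\rho\preceq\Phi\rho' .
\end{equation}
By a change of scale, if the force $F(r)$ has ground state density $\rho$, then the force $\lambda^3F(\lambda r)$ has ground state density $\rho^\lambda$.

Now compress the source by a factor $\lambda\ge1$. The body is not compressed with it. Since $w\preceq w^\lambda$, this can only weaken the force:
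\[
M_{w*\rho^\lambda}(r)\le M_{w^\lambda*\rho^\lambda}(r)=M_{w*\rho}(\lambda r).
\]
Put $\kappa=\lambda^{3/4}\le\lambda$. The second property in (\ref{two}) gives
\begin{equation}\label{force}
F_{\rho^\lambda}(r)\le\lambda^2F_\rho(\lambda r)\le\frac{\lambda^3}{\kappa}F_\rho(\kappa r)=\kappa^3F_\rho(\kappa r).
\end{equation}
The last force has ground state density $(\Phi\rho)^\kappa$. Therefore
\begin{equation}\label{key}
\Phi(\rho^\lambda)\preceq(\Phi\rho)^{\lambda^{3/4}}\qquad(\lambda\ge1).
\end{equation}

For $0<s<1$, define $r_\rho(s)$ by $M_\rho(r_\rho(s))=s$. In a spherically symmetric evolution the probability enclosed by the sphere through a Bohmian particle is conserved. Thus $r_\rho(s)$ is the radius of the Bohmian shell with label $s$. We use the distance, possibly infinite,
\begin{equation}\label{d}
\begin{aligned}
d(\rho,\rho')&=\sup_{0<s<1}\Big|\log\frac{r_\rho(s)}{r_{\rho'}(s)}\Big|\\
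&=\inf\{\log\lambda:\ \lambda\ge1,\ \rho\preceq(\rho')^\lambda,\ \rho'\preceq\rho^\lambda\}.
\end{aligned}
\end{equation}
Relations (\ref{mono}) and (\ref{key}) give at once
\begin{equation}\label{contr}
d(\Phi\rho,\Phi\rho')\le\tfrac34\,d(\rho,\rho').
\end{equation}

Two more facts are needed. First, $d(\Phi\rho,\Phi\rho')$ is always finite. The ratio $F_\rho/F_{\rho'}$ is continuous and positive, with positive finite limits at $0$ and $\infty$. So $F_\rho\le\lambda F_{\rho'}$ for some $\lambda\ge1$. By (\ref{two2}) it follows that $\Phi\rho\preceq(\Phi\rho')^\lambda$, and the same holds with $\rho$ and $\rho'$ interchanged.

Second, $d$ is complete on $\mathcal P$. A radial density is nonincreasing exactly when $M_\rho$ is a concave function of $r^3$. Hence $\mathcal P$ corresponds to the convex functions $r_\rho(s)^3$ on $(0,1)$ that tend to $0$ at $0$ and satisfy $\inf_s r_\rho(s)^3/s>0$. These properties are preserved under uniform convergence of the logarithms.

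Banach's fixed point theorem now gives a unique fixed point $\rho_*$, and all sequences of iterates converge to it.

The fixed point is also the state of least energy. Consider
\[
\mathcal E(\psi)=\|\nabla\psi\|_2^2-\frac g2\int|\psi|^2\,K*|\psi|^2,\qquad\|\psi\|_2=1 .
\]
Its infimum is finite by the Coulomb inequality, and negative on wide packets. As in \cite{L}, take a symmetric decreasing minimizing sequence. Radial $H^1$ functions embed compactly in $L^{12/5}$, so the interaction term converges along a subsequence. The weak limit has energy at most the infimum. Its norm is one, since otherwise normalizing it would lower the energy further. So a minimizer exists. The modulus of any minimizer is again a minimizer and solves (\ref{stat}), so it is an equilibrium. The phase is constant because the lowest eigenvalue is simple. We collect these results.

\begin{theorem}\label{t2}
Assume (\ref{mix}). For every $m>0$, equation (\ref{bal}) has exactly one positive normalized $C^2$ solution up to translation. It is radial and decreasing, and up to translation and a constant phase it is the only minimizer of $\mathcal E$. The map $\Phi$ satisfies (\ref{contr}). For every $\rho\in\mathcal P$ and $n\ge1$, the equilibrium density $\rho_*$ obeys
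\[
d(\Phi^n\rho,\rho_*)\le\big(\tfrac34\big)^{n-1}d(\Phi\rho,\rho_*)<\infty,\qquad
d(\rho,\rho_*)\le4\,d(\rho,\Phi\rho).
\]
With the opposite sign, (\ref{bal}) has no positive normalized $C^2$ solution.
\end{theorem}

For a point particle this gives another proof of the theorems of Lieb and of Ma and Zhao. For any admissible body, the last inequality bounds the relative error of every shell radius of an approximate solution by means of a single iteration.

\paragraph{Dependence on the mass.}
If $\rho\preceq\Phi\rho$, the iterates of $\rho$ increase by (\ref{mono}) and converge to $\rho_*$. The same holds with the order reversed. Hence
\begin{equation}\label{sub}
\rho\preceq\Phi\rho\ \Longrightarrow\ \rho\preceq\rho_*,\qquad\qquad
\Phi\rho\preceq\rho\ \Longrightarrow\ \rho_*\preceq\rho .
\end{equation}

Keep $w$ fixed. Let $\rho_g$ be the equilibrium at coupling $g$, and let $F$ be its force. Replace $g$ by $\Lambda g$ with $\Lambda\ge1$.

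By the first inequality in (\ref{force}), the source $\rho_g^\Lambda$ now produces a force at most $\Lambda^3F(\Lambda r)$. The latter force has ground state density $\rho_g^\Lambda$. So (\ref{sub}) gives $\rho_{\Lambda g}\preceq\rho_g^\Lambda$.

Next put $\lambda=\Lambda^{1/4}$. Since $\rho_g\preceq\rho_g^\lambda$, the source $\rho_g^\lambda$ produces a force at least $\lambda^4F(r)$. By (\ref{two2}) this is at least $\lambda^3F(\lambda r)$. So $\rho_g^\lambda\preceq\rho_{\Lambda g}$.

Finally, replacing $w$ by a more concentrated measure increases the force of every source, and (\ref{sub}) applies again. Recall that $g\propto m^3$ and $\sigma_*^2=\int_0^1r_{\rho_*}(s)^2ds$. We obtain the following.

\begin{theorem}\label{t3}
Fix $w\in\mathcal M$, and let $r_m(s)$ be the shell radii of the equilibrium of mass $m$. For $m'\ge m$ and all $0<s<1$,
\begin{equation}\label{exp}
\Big(\frac m{m'}\Big)^{3}\le\frac{r_{m'}(s)}{r_m(s)}\le\Big(\frac m{m'}\Big)^{3/4}.
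\end{equation}
The same inequalities hold for $\sigma_*$. At fixed mass, $w\preceq w'$ implies $\rho_*[w]\preceq\rho_*[w']$.
\end{theorem}

For a point particle, scaling gives equality on the left of (\ref{exp}). The law $\sigma\propto m^{-1/2}$ reported in the second figure of \cite{R1} is the scaling at fixed central mass density, which does not preserve the normalization.

\paragraph{The width of the equilibrium.}
Write $\rho=u^2=\rho_*$, $\sigma=\sigma_*$, $V=V_\rho$ and $p=-u'/u>0$. We first show that $\rho$ lies between a Gaussian and an exponential in shape.

Fix $r_0>0$. In (\ref{J}) take $u_1=u$ and $u_2=e^{-cr}$ with $c=p(r_0)$. Then $J=r^2u_1u_2(c-p)$ vanishes at $r_0$, and
\[
f=V-E-c^2+2c/r,\qquad r^2f'=r^2F-2c .
\]
By (\ref{two}), $f$ first decreases and then increases, where either part may be absent. If $f(r_0)$ were positive, $f$ would be positive on one whole side of $r_0$, contrary to (ii). Evaluating $J'$ at $r_0$ therefore gives $p'(r_0)=-f(r_0)\ge0$.

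Next take $u_2=e^{-cr^2/2}$ with $c=p(r_0)/r_0$. Now $J=r^2u_1u_2(cr-p)$, and $f'/r=F/r-2c^2$. So $f$ first increases and then decreases, and (ii) gives $c-p'(r_0)=f(r_0)\ge0$. Thus
\begin{equation}\label{shape}
0\le p'\le p/r .
\end{equation}
Equivalently, $\log\rho$ is concave in $r$ and convex in $r^2$.

Let $\rho_{\rm G}\propto e^{-3r^2/2\sigma^2}$ and $\rho_{\rm e}\propto e^{-\sqrt{12}\,r/\sigma}$ be the Gaussian and exponential probability densities with the same width $\sigma$. For every convex function $\varphi$ of $q=r^2$ for which the integrals exist,
\begin{equation}\label{cx}
\int\varphi\,\rho_{\rm G}\le\int\varphi\,\rho\le\int\varphi\,\rho_{\rm e}.
\end{equation}
To prove the second inequality, note that by (\ref{shape}) the set $\{\rho>\rho_{\rm e}\}$ is an interval in $q$. The difference $\rho-\rho_{\rm e}$ is orthogonal to $1$ and $q$. Unless it vanishes identically, it must change sign twice, so the interval has endpoints $0<q_1<q_2<\infty$. Let $\ell$ be the secant of $\varphi$ through these points. Then $(\varphi-\ell)(\rho-\rho_{\rm e})\le0$, and integration gives the claim. The first inequality follows in the same way from the interval $\{\rho<\rho_{\rm G}\}$.

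We apply (\ref{cx}) to $-r$, to $r^4$ and to $\rho+\rho_{\rm e}$, all of which are convex in $r^2$. This gives
\begin{equation}\label{mom}
\langle r\rangle\ge\frac{\sqrt3}2\sigma,\qquad
\langle r^4\rangle\le\frac52\sigma^4,\qquad
\int\rho^2\le\int\rho_{\rm e}^2=\frac{3\sqrt3}{8\pi\sigma^3}.
\end{equation}

We have $T=\langle p^2\rangle$, and integration by parts gives $\langle pr\rangle=3/2$. Put $c=3/(2\langle r\rangle)$, so that $\langle(p-c)r\rangle=0$. By (\ref{shape}), $p-c$ passes from nonpositive to nonnegative values at some $r_0>0$, and $(p+c)/r$ is nonincreasing. Therefore
\[
T-c^2=\Big\langle(p-c)\,r\,\Big[\frac{p+c}{r}-\frac{p(r_0)+c}{r_0}\Big]\Big\rangle\le0 .
\]
With (\ref{mom}) and Heisenberg's inequality we obtain
\begin{equation}\label{T}
\frac9{4\sigma^2}\le T\le\frac3{\sigma^2}.
\end{equation}

It remains to bound $H(a)=\langle k_a(Z)\rangle$ from below. For any $\rho'\in\mathcal P$, the function $K_a*\rho'$ is convex in $r^2$. Indeed its derivative in that variable is $-M_{b_a*\rho'}(r)/2r^3$, which is nondecreasing. Applying (\ref{cx}) to each of the two points in turn gives
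\[
\langle K_a(Z)\rangle\ge\iint K_a(x-y)\rho_{\rm G}(x)\rho_{\rm G}(y)
\ge\frac{\sqrt{3/\pi}}{\sigma}-\frac{2\pi a^2}5\Big(\frac3{4\pi\sigma^2}\Big)^{3/2}.
\]
In the last step we used three facts. The Gaussian value of $\langle1/Z\rangle$ is $\sqrt{3/\pi}/\sigma$. The maximum of $\rho_{\rm G}*\rho_{\rm G}$ is $(3/4\pi\sigma^2)^{3/2}$. The nonnegative function $1/|x|-K_a$ has integral $2\pi a^2/5$.

The function $K_a-k_a=3(a^2-z^2)_+/2a^3$ has integral $4\pi a^2/5$ over $\mathbb R^3$, and $\rho*\rho\le\int\rho^2$. By (\ref{mom}), therefore,
\[
\langle(K_a-k_a)(Z)\rangle\le\frac{3\sqrt3}{10}\,\frac{a^2}{\sigma^3}.
\]
Since $\frac{2\pi}5(\frac3{4\pi})^{3/2}+\frac{3\sqrt3}{10}<0.1466+0.5197<\frac23$, we arrive at
\begin{equation}\label{Hb}
H(a)\ge\frac1\sigma\Big(\sqrt{\frac3\pi}-\frac{2a^2}{3\sigma^2}\Big).
\end{equation}
At $a_0=\beta\sigma/2$ the bracket equals $\sqrt{3/\pi}-\beta^2/6>0.72>1/\sqrt2$.

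By (\ref{k}), $H(a)$ is nonincreasing and $a^3H(a)$ is nondecreasing. Hence $H(a)\ge H(a_0)\min(1,a_0^3/a^3)$. The equilibrium is stationary, so (\ref{vir}) and (\ref{T}) give
\[
\frac{12}{\sigma^2}\ge4T=g\int H\,d\nu\ge gH(a_0)\,\omega(a_0)>\frac{g\,\omega(\beta\sigma/2)}{\sqrt2\,\sigma}.
\]
This says that $\Gamma(\sigma/2)<1$. Together with Theorem~\ref{t1} and (\ref{T}), it proves the following.

\begin{theorem}\label{t4}
For every body satisfying (\ref{mix}) and every mass, the width and the average quantum potential of the equilibrium satisfy
\[
\sigma_{\min}\le\sigma_*<2\sigma_{\min},\qquad\qquad
\frac{9\hbar^2}{8m\sigma_*^2}\le\langle Q\rangle\le\frac{3\hbar^2}{2m\sigma_*^2}.
\]
\end{theorem}

Thus (\ref{smin}) gives the least width of a stationary state to within a factor of two, uniformly across the transition. In the two limiting regimes more can be said.

\paragraph{Light bodies.}
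Let $\rho_{\rm P}$ be the equilibrium of a point particle of the same mass, and $\sigma_{\rm P}$ its width. By scaling, $\sigma_{\rm P}=C_{\rm P}\hbar^2/Gm^3$ with a universal constant. Theorem~\ref{t1}, and the preceding argument with $a=0$, give $3\sqrt2\le C_{\rm P}\le6\sqrt{\pi/3}$.

Suppose that the body has a finite radius of gyration $R_{\rm gyr}$, so that $\int|y|^2dw=2R_{\rm gyr}^2$. Put $\theta=\exp(-g^2R_{\rm gyr}^2/18)$. The density $\tilde\rho=\rho_{\rm P}^\theta$ is the point particle equilibrium at coupling $\theta g$. For this state the virial identity gives $E=-3T$, and the Coulomb inequality gives $V(0)\ge-\theta g\sqrt T$. Hence
\[
3p'(0)=E-V(0)\le g\sqrt T-3T\le g^2/12 .
\]
The Hessian of $-\log\tilde\rho$ has eigenvalues $2p'$ and $2p/r$. By (\ref{shape}) they are at most $2p'(0)\le g^2/18$. Since $w$ is even, Taylor's formula and Jensen's inequality give
\[
w*\tilde\rho\ge\tilde\rho\,\exp\Big(-\frac{g^2}{36}\int|y|^2dw\Big)=\theta\tilde\rho .
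\]
So for the extended body, the source $\tilde\rho$ produces a force at least $\theta gM_{\tilde\rho}(r)/r^2$. The latter force has ground state density $\tilde\rho$. By (\ref{sub}) and Theorem~\ref{t3}, $\rho_{\rm P}^\theta\preceq\rho_*\preceq\rho_{\rm P}$. In particular
\begin{equation}\label{light}
1\le\frac{\sigma_*}{\sigma_{\rm P}}\le\exp\Big[\frac29\Big(\frac{Gm^3R_{\rm gyr}}{\hbar^2}\Big)^2\Big].
\end{equation}

\paragraph{Heavy bodies.}
Suppose that $w$ has a bounded density, with central value $w_0$. Put
\[
c^2=\frac{2\pi gw_0}3,\qquad\sigma_{\rm H}^2=\frac3{2c},\qquad\chi(z)=\frac{3\,\omega(z)}{4\pi w_0z^3}.
\]
Then $\chi\le1$ and $\chi(0+)=1$. From (\ref{gam}) we get $\Gamma(\sigma)\le(\sigma/\sigma_{\rm H})^4$, and so $\sigma_{\rm H}\le\sigma_{\min}$.

The equilibrium force satisfies $F\le2c^2r$. Applying (i) with $u_1=e^{-cr^2/2}$ and $u_2=u$ gives $p\le cr$. Thus $T\le c\langle pr\rangle=3c/2$. The virial identity reads $4T=2c^2\langle Z^2\chi(Z)\rangle$, and therefore
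\begin{equation}\label{chi}
\langle Z^2\chi(Z)\rangle\le2\sigma_{\rm H}^2 .
\end{equation}
By (\ref{mom}), $\langle Z^4\rangle=2\langle r^4\rangle+\frac{10}3\sigma_*^4\le\frac{25}3\sigma_*^4$. So $Z^2/\sigma_*^2$ is uniformly integrable. As $m\to\infty$ with $w$ fixed, $\sigma_*\to0$ by Theorem~\ref{t3}, and the left side of (\ref{chi}) is $2\sigma_*^2(1-o(1))$. Hence
\begin{equation}\label{heavy}
\sigma_*/\sigma_{\rm H}\to1,\qquad\sigma_{\min}/\sigma_{\rm H}\to1 .
\end{equation}
The lower bound of Theorem~\ref{t1} is thus asymptotically exact. Since $\sigma_{\rm H}\propto m^{-3/4}$, the exponent $3/4$ in (\ref{exp}) cannot be improved.

For a homogeneous ball of radius $R$, the distance distribution is
\[
\omega(xR)=x^3-\tfrac9{16}x^4+\tfrac1{32}x^6\qquad(0\le x\le2).
\]
Therefore $w_0=3/4\pi R^3$ and $\chi(z)\ge1-9z/16R$ for all $z$. The Schwarz inequality gives $\langle Z^3\rangle\le\sqrt{50/3}\,\sigma_*^3$. Inserting these bounds in (\ref{chi}) gives Di\'osi's macroscopic law with an error bound:
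\begin{equation}\label{ball}
\sigma_*^2\Big(1-1.15\,\frac{\sigma_*}R\Big)\le\frac32\Big(\frac{\hbar^2R^3}{Gm^3}\Big)^{1/2}\le\sigma_*^2 .
\end{equation}

\paragraph{The critical mass.}
For similar bodies of size $R$, a change of scale shows that $\sigma_*/R$ depends only on $gR$. By Theorem~\ref{t3} it decreases continuously and strictly from $\infty$ to $0$. At fixed material density $gR\propto m^{10/3}$. There is therefore exactly one mass at which $\sigma_*=R$. Every heavier body is localized within its own size at equilibrium, and no lighter body is.

At this mass, Theorem~\ref{t4} gives $\Gamma(R/2)<1\le\Gamma(R)$. For the homogeneous ball $\omega(\beta R)<0.687$ and $\omega(\beta R/2)>0.155$, so
\begin{equation}\label{crit}
6<\frac{Gm^3R}{\hbar^2}<55 .
\end{equation}
At a given density this determines the critical mass to within a factor $(55/6)^{3/10}<2$.

\section{Conclusion}
\label{sec:3}
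For spherical bodies satisfying (\ref{mix}), the balance of the quantum force and self-gravity selects a single nodeless state, and no assumption on its symmetry or energy is needed. The reason is relation (\ref{key}). When the source is compressed by a factor $\lambda$, the ground state that it binds is compressed by at most $\lambda^{3/4}$, whatever the size of the body. This takes the place of the scaling symmetry of the point particle. It gives uniqueness, a convergent construction and the dependence on the mass.

The estimate $\sigma\sim\hbar^2/Gm^3$ is replaced by the equation (\ref{smin}), which involves only the mass and the distribution of distances in the body. Its solution bounds the width of all stationary states from below, and it limits the time that any packet can spend at smaller widths. The equilibrium attains it to within a factor of two, and asymptotically exactly for heavy bodies with bounded $w$. Relations (\ref{light}) and (\ref{ball}) give the errors in the two limiting laws, and (\ref{crit}) locates the transition between them.

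These results concern localization under the deterministic equation (\ref{sn}). They do not show that a general superposition relaxes to the equilibrium in real time, and they do not derive the Born rule. We have not classified the states with nodes, and we do not claim that the factor two is optimal. Bodies without spherical symmetry need another argument, because the comparison of forces used here rests on Newton's theorem.

\end{document}
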